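\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
CASIMIR SURFACE FORCE ON A DIELECTRIC BALL\\
OF ARBITRARY REFRACTIVE INDEX\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Casimir surface force density $F$ on a ball of radius $a$, defined by
subtracting the contact terms of uniform media, is studied without expanding in
$(n-1)$. We prove that every partial wave is {\it repulsive} at every positive
imaginary frequency at which $\varepsilon\geq1$, $\mu\geq1$ and
$n^2=\varepsilon\mu>1$. This holds for any radius, dispersion relation and
temperature. For a sharp surface the sum over partial waves diverges
logarithmically. If instead the permittivity of a nonmagnetic dispersive ball
falls monotonically to unity across a layer of width $d$, we prove that $F$
converges {\it without any cutoff}, and that $aF$ has a strictly positive limit
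as $a\to\infty$. This dominant term is determined for all $n$. In the coefficient
of the logarithm, the factor $(n-1)^2$ of the dilute theory becomes
$(n^2-1)^2/[2(n^2+1)]$, and the logarithm is cut off at angular momenta of order
$a/d$.
\end{abstract}

\section{Introduction}

Consider a ball of radius $a$ in vacuum, with permittivity $\varepsilon$,
permeability $\mu$ and refractive index $n=\sqrt{\varepsilon\mu}$. Our aim is to
find the direction and the dominant term of the Casimir surface force density
$F$ when $n$ is not close to unity. As in \cite{milton80,brevik94,bm}, $F$ is the
jump of the radial Maxwell stress, after the stress of the corresponding uniform
medium has been subtracted on each side. For $\mu=1$ it comes from the
Abraham-Minkowski force density
\begin{equation}
{\bf f}=-\tfrac12\langle E^2\rangle_{\rm eff}\,\nabla\varepsilon ,
\label{AM}
\end{equation}
where ``eff'' indicates this subtraction. Electrostriction is not included.

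Brevik and Marachevsky \cite{bm} studied $F$ for a dilute ball by means of the
Debye expansion. At order $(n-1)^2$ they found a repulsive nondispersive force
and a much larger dispersive force, also repulsive, of order
$(n-1)^2\omega_0^3/a$. Here $\omega_0$ is the frequency above which the medium is
transparent. The dispersive force was an order-of-magnitude estimate, obtained by
truncating a divergent sum at angular momentum $l\simeq\omega_0a$.

The second order theory is by now complete. The nondispersive energy is
$23(\varepsilon-1)^2/(1536\pi a)$ \cite{milton98,bmm,barton,lambiase}, and
dispersion has been treated by summing pair interactions
\cite{barton,marachevsky}. Less is known beyond this order. The nondispersive
energy has a logarithmic divergence at third order \cite{bkv}. Cutoff dependent
surface terms have been calculated for general $n$ in several models
\cite{schwinger,candelas,molina,falomir}. Avni and Leonhardt \cite{avni}
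extracted a finite part numerically for general $n$, by a different prescription
which is disputed \cite{mpbk}. Romaniega \cite{romaniega} proved a sign theorem
for a ball inside a cavity, but it concerns the interaction pressure and not the
self-force. Smooth planar profiles have been considered in
\cite{philbin,zelnikov}, where divergences remain. As far as we know, no result
on the sign of $F$ has been proved for general $n$.

We shall establish the following.

(I) If $\varepsilon\geq1$, $\mu\geq1$ and $n>1$, the contribution to $F$ from
each angular momentum and each positive imaginary frequency is strictly positive.
The force is therefore repulsive for every such material, at every radius and
temperature, wherever the sum over $l$ is truncated.

(II) For a nonmagnetic dispersive ball with a monotonic surface layer of width
$d$, no truncation is needed: the sum over $l$ and the frequency integral
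converge absolutely.

(III) For such a ball $aF\to\Gamma$ as $a\to\infty$, with $0<\Gamma<\infty$ at
any contrast. We give $\Gamma$ exactly, together with its counterpart for a sharp
surface and its behaviour as $d\to0$.

Section 2 puts the force in a form suitable for inequalities. Statements (I),
(II) and (III) are proved in Sections 3, 4 and 5. The Debye expansion is replaced
throughout by bounds valid for all $l\geq1$ and all frequencies, which are derived
in Appendix A. Our units are those of Heaviside and Lorentz, with $\hbar=c=1$.

\section{Formalism. Contact terms}

We work at imaginary frequency $\omega=i\xi$, $\xi>0$, and write $\nu=l+1/2$ and
$L=l(l+1)$, with $l\geq1$. From the Riccati-Bessel functions
$s_l(x)=\sqrt{\pi x/2}\,I_\nu(x)$ and $e_l(x)=\sqrt{2x/\pi}\,K_\nu(x)$ we form
\begin{equation}
p=\frac{s_l'}{s_l},\quad q=-\frac{e_l'}{e_l},\quad
\alpha=-D\ln p,\quad \beta=-D\ln q,\quad \lambda=\frac{p-q}{p+q},
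\end{equation}
where $D=x\,d/dx$. Both $p$ and $q$ are positive. The differential equation for
$s_l$ and $e_l$ gives
\begin{equation}
\alpha p=xp^2-x-L/x,\qquad \beta q=x+L/x-xq^2 ,
\label{ric}
\end{equation}
and the definitions give
\begin{equation}
D\lambda=-\tfrac12(1-\lambda^2)(\alpha-\beta).
\label{Dlam}
\end{equation}

We label the TE and TM polarizations by $j=+1$ and $j=-1$. In a spherically
symmetric medium the TE radial function obeys
$\mu(\psi'/\mu)'=(L/r^2+n^2\xi^2)\psi$, and the TM function obeys the same
equation with $\varepsilon$ in place of $\mu$. Put $x=n\xi r$. Let
$P=\psi'/(n\xi\psi)$ for the solution regular at the origin, and
$Q=-\psi'/(n\xi\psi)$ for the solution that decays at infinity. Both are
positive. The standard Green function construction
\cite{milton80,bm,milton97} gives the TE contribution of angular momentum $l$ to
the field products as
\begin{equation}
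\left(\langle\varepsilon E_\perp^2\rangle,\ \langle\mu H_r^2\rangle,\
\langle\mu H_\perp^2\rangle\right)
=\frac{\nu}{2\pi^2r^3}\int_0^\infty d\xi\,
\frac{(-x,\ L/x,\ -xPQ)}{P+Q}.
\label{prod}
\end{equation}
For the TM contribution, electric and magnetic quantities are interchanged.
Each polarization thus contributes $(\nu/4\pi^2r^3)\int d\xi\,\Theta$ to the
radial Maxwell stress, with
\begin{equation}
\Theta(P,Q,x)=\frac{xPQ+x+L/x}{P+Q}.
\end{equation}
In a uniform medium $P=p$ and $Q=q$. The effective quantities are obtained by
subtracting these uniform values, which are the contact terms. In particular
$\Theta_{\rm eff}=\Theta(P,Q,x)-\Theta(p,q,x)$. By (\ref{ric}),
\begin{equation}
\Theta(p,Q,x)=xp-\frac{\alpha p}{p+Q},\qquad
\Theta(P,q,x)=xq+\frac{\beta q}{P+q}.
\label{half}
\end{equation}

Now take a homogeneous ball, and put
\begin{equation}
t=\ln n,\qquad \zeta=\tfrac12\ln(\varepsilon/\mu).
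\end{equation}
A subscript $y$ will mean that a function is evaluated at $x=e^y\xi a$. Thus $0$
refers to the outer side of the surface and $t$ to the inner side. The boundary
conditions give $(P,Q)=(p_t,e^{-j\zeta}q_0)$ at $r=a-$ and
$(P,Q)=(e^{j\zeta}p_t,q_0)$ at $r=a+$. On either side, the mean of $(P-Q)/(P+Q)$
over the two polarizations is
\begin{equation}
\sigma=\frac{\sinh m}{\cosh m+\cosh\zeta},\qquad m=\ln\frac{p_t}{q_0}.
\label{sigma}
\end{equation}
Using (\ref{half}) for the jump of the stress, we find $F=\sum_lF_l$, where
\begin{equation}
F_l=\frac{\nu}{4\pi^2a^3}\int_0^\infty d\xi\,\Psi_l,
\label{Fl}
\end{equation}
\begin{equation}
\Psi_l=\beta_0(\lambda_0-\sigma)-\alpha_t(\lambda_t-\sigma).
\label{Psi}
\end{equation}
For $\mu=1$ this is the sum of Eqs.~(15) and (17) of \cite{bm}, whose
$\Lambda_l^{int}$ and $\Lambda_l^{ext}$ are $\lambda_t-\sigma$ and
$\lambda_0-\sigma$. Here $\varepsilon$ and $\mu$ may depend on $\xi$ in any way.
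At temperature $T$ the integral becomes the usual Matsubara sum over the
multiples of $2\pi T$.

\section{Sign of the force}

The interior and exterior terms in (\ref{Psi}) cancel to first order in $(n-1)$,
so their difference has to be estimated with some care. We need the following
inequalities, proved in Appendix A for all $l\geq1$ and $x>0$:
\begin{equation}
0\leq\beta<\alpha\leq1,\quad D\alpha<0,\quad
-D\beta\geq\tfrac45(\alpha-\beta),\quad 0<\lambda\leq\tfrac13\alpha .
\label{ineq}
\end{equation}
Together with (\ref{Dlam}), they show that $\alpha$, $\beta$ and $\lambda$ are
strictly decreasing.

The assumptions of (I) are equivalent to $t>0$ and $|\zeta|\leq t$. We rewrite
(\ref{Psi}) as
\begin{equation}
\Psi_l=\alpha_t(\lambda_0-\lambda_t)-\Delta\,(\lambda_0-\sigma),\qquad
\Delta=\alpha_t-\beta_0 ,
\label{Psi2}
\end{equation}
and introduce $\gamma_y=(p_y-q_0)/(p_y+q_0)$ for $0\leq y\leq t$. Then
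$\gamma_0=\lambda_0$, $\gamma_t=\tanh(m/2)$, and
\begin{equation}
\frac{d\gamma_y}{dy}=-\tfrac12\alpha_y(1-\gamma_y^2),\qquad
0\leq\lambda_y-\gamma_y\leq\tfrac12\ln\frac{q_0}{q_y}\leq\frac y2 .
\label{gam}
\end{equation}
The inequalities hold because $\tanh$ has slope at most one and
$0\leq\beta\leq1$.

Suppose first that $\Delta\leq0$. From (\ref{sigma}) we have
$\sigma\leq\max(\gamma_t,0)\leq\lambda_t<\lambda_0$. Hence (\ref{Psi2}) gives
\begin{equation}
\Psi_l\geq\alpha_t(\lambda_0-\lambda_t)>0 .
\label{case1}
\end{equation}

Suppose next that $\Delta>0$. By (\ref{Dlam}), (\ref{Psi2}) and (\ref{gam}),
\begin{equation}
\frac{\Psi_l}{\alpha_t}=\frac12\int_0^tM_y\,dy
-\frac{\Delta}{\alpha_t}(\gamma_t-\sigma),
\label{split}
\end{equation}
where
\[
M_y=(1-\lambda_y^2)(\alpha_y-\beta_y)
-\Bigl(1-\frac{\beta_0}{\alpha_t}\Bigr)\alpha_y(1-\gamma_y^2).
\]
Since $\gamma_t\leq\lambda_t\leq\alpha_t/3$, the last term of (\ref{split}) is
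controlled by
\begin{equation}
\gamma_t-\sigma=\gamma_t\,\frac{\cosh\zeta-1}{\cosh m+\cosh\zeta}
\leq\lambda_t\tanh^2\frac\zeta2\leq\frac{\alpha_tt^2}{12}.
\label{imp}
\end{equation}
In $M_y$ we use $\alpha_y\geq\alpha_t$, which implies
$(1-\beta_0/\alpha_t)\alpha_y\leq\alpha_y-\beta_0$. This gives
\begin{equation}
M_y\geq(1-\lambda_y^2)(\beta_0-\beta_y)
-(\alpha_y-\beta_0)(\lambda_y^2-\gamma_y^2).
\end{equation}
Here $1-\lambda_y^2\geq8/9$ and $\alpha_y-\beta_0\geq\Delta$. Further, by
(\ref{ineq}) and (\ref{gam}),
\[
\beta_0-\beta_y\geq\frac45\int_0^y(\alpha_{y'}-\beta_{y'})\,dy'
\geq\frac45\,y\,(\alpha_y-\beta_0),
\]
\[
\lambda_y^2-\gamma_y^2\leq2\lambda_y(\lambda_y-\gamma_y)\leq\frac y3 .
\]
Therefore $M_y\geq(\frac{32}{45}-\frac13)\,y\Delta=\frac{17}{45}\,y\Delta$.
Inserting this and (\ref{imp}) in (\ref{split}), we get
\begin{equation}
\Psi_l\geq\Bigl(\frac{17}{180}-\frac1{12}\Bigr)\alpha_t\Delta\,t^2
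=\frac{\alpha_t\Delta\,t^2}{90}>0 .
\label{case2}
\end{equation}

Equations (\ref{case1}) and (\ref{case2}) prove statement (I):
\begin{equation}
\Psi_l>0\quad\mbox{for all } l\geq1,\ \ \xi a>0,\ \
\varepsilon\geq1,\ \ \mu\geq1,\ \ \varepsilon\mu>1 .
\label{main}
\end{equation}
Since (\ref{main}) holds at each frequency separately, it is preserved by any
frequency integration, Matsubara summation or summation over $l$ with nonnegative
weights. The integral (\ref{Fl}) always converges, because
$\Psi_l\leq4\alpha_0\leq8L/(L+\xi^2a^2)$ by (\ref{Xb}) below. So every $F_l$ is
finite and positive, also for a nondispersive ball. For a ball immersed in
another medium the same proof applies, with $\varepsilon$ and $\mu$ read as
ratios of interior to exterior values and $\xi a$ multiplied by the exterior
index.

The assumptions on the material cannot simply be dropped. If $\varepsilon\mu=1$
and $\varepsilon\neq1$, then (\ref{Psi}) gives
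$\Psi_l=-(\alpha_0-\beta_0)(\lambda_0-\sigma)<0$. A second example is a vacuum
bubble in a dense nonmagnetic medium. Here $\zeta=t\to-\infty$ with the interior
argument fixed, so that $\beta_0\to0$, $\sigma\to0$ and
$\Psi_l\to-\alpha_t\lambda_t<0$. The symmetry under $n\to1/n$, noted in \cite{bm}
for dilute media, thus fails at high contrast even for the sign of $\Psi_l$.

\section{Diffuse surface}

From now on $\mu=1$ and $T=0$. We write $\chi(\xi)=\varepsilon(i\xi)-1$ for the
bulk material, and assume that $\chi$ is nonnegative and bounded, with
\begin{equation}
0<\int_0^\infty\xi^2\chi^2\,d\xi<\infty .
\label{disp}
\end{equation}
This covers the step function of \cite{bm} and any finite sum of Lorentz
oscillators. No smallness of $\chi$ is assumed.

Put
\begin{equation}
\kappa=\sqrt{L+x^2},\quad \phi=L/\kappa^2,\quad h=1-\phi,\quad w=x(p+q).
\label{kap}
\end{equation}
Appendix A shows that $w\geq2\kappa$ and that, uniformly in $l$ and $x$,
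\begin{equation}
\begin{gathered}
\alpha,\beta=\phi+O(\phi h/\kappa),\qquad
D\alpha,D\beta=-2\phi h\,[1+O(1/\kappa)],\\
xp,\,xq=\kappa+O(1),\qquad \lambda=O(1/\kappa),\qquad
Dw=2\kappa h\,[1+O(1/\kappa)].
\end{gathered}
\label{est}
\end{equation}
For a sharp surface and $l\to\infty$, it follows from (\ref{Psi2}) that
$\Psi_l\sim(\chi\xi a)^2/[2(\varepsilon+1)L]$. The sum over $l$ therefore
diverges logarithmically for every $n>1$, whatever the dispersion. We now show
that this is due only to the sharpness of the surface.

Let
\begin{equation}
\varepsilon(r,i\xi)=1+\chi(\xi)\,g\Bigl(\frac{r-a}{d}\Bigr),\qquad 0<d<a,
\end{equation}
where $g$ is Lipschitz continuous and nonincreasing, equal to $1$ to the left of
$-1$ and to $0$ to the right of $0$. We define $F_l$ by the work done by
(\ref{AM}) in a uniform dilatation,
\begin{equation}
F_l=\frac1{4\pi a^3}\int{\bf r}\cdot{\bf f}_l\;d^3r .
\label{vir}
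\end{equation}
The contact term is taken at the local value of $\varepsilon$, and the radial
integration is done before the sum over $l$. We shall see that (\ref{vir})
reduces to the previous definition for a sharp surface.

Let $\tau=-\ln n(r)$, which increases from $-t$ to $0$ across the layer. The
radial equations are equivalent to
\begin{equation}
\begin{gathered}
dP=(x+L/x-xP^2)\,d\ln r+jP\,d\tau,\\
dQ=(xQ^2-x-L/x)\,d\ln r+jQ\,d\tau,\qquad d\ln x=d\ln r-d\tau .
\end{gathered}
\label{flow}
\end{equation}
For any function of $(P,Q,x)$, the coefficient of $d\tau$ in its differential is
given by the operator $\partial_\tau=j(P\partial_P+Q\partial_Q)-x\partial_x$.
Direct differentiation gives
\[
\partial_\tau\Theta\big|_{j=1}=\frac{-2x}{P+Q},\qquad
\partial_\tau\Theta\big|_{j=-1}=\frac{2(L/x-xPQ)}{P+Q},
\]
while for the contact term, by (\ref{ric}),
\[
\partial_\tau\Theta(p,q,x)=\frac{-x+L/x-xpq}{p+q}.
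\]
We compare these with (\ref{prod}) and use
$f_r\,dr=\langle\varepsilon E^2\rangle_{\rm eff}\,d\tau$. Then (\ref{vir}) takes
the form (\ref{Fl}), with
\begin{equation}
\Psi_l=\sum_j\int\partial_\tau\Theta_{\rm eff}\,d\tau .
\label{Psig}
\end{equation}
A sharp surface, $d=0$, corresponds to letting $\tau$ vary at fixed $r=a$. In
that case (\ref{Psig}) is the jump of the stress, namely (\ref{Psi}). Equations
(\ref{RS})--(\ref{bound}) below apply to this case too.

The cancellations in (\ref{Psig}) become explicit in terms of the reflection
amplitudes of the variable phase method,
\begin{equation}
R=\frac{P-p}{P+q},\qquad S=\frac{q-Q}{Q+p}.
\label{RS}
\end{equation}
Here $R=0$ at the inner edge of the layer and $S=0$ at the outer edge. With
$\lambda_\pm=(1\pm\lambda)/2$, $A=(j-\alpha)\lambda_+$ and
$B=(j-\beta)\lambda_-$, Eqs.~(\ref{flow}) become
\begin{equation}
\begin{aligned}
dR&=-wR\,d\ln r+(1-R)(A+BR)\,d\tau,\\
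dS&=wS\,d\ln r-(1+S)(B-AS)\,d\tau .
\end{aligned}
\label{RSflow}
\end{equation}
Since $jA,jB\geq0$, we have $jR,jS\geq0$ throughout the layer. In particular
$RS\geq0$. Define
\begin{equation}
N=\frac{RS}{1+RS},\qquad J=\frac{BR+AS+(B-A)RS}{1+RS}.
\end{equation}
Substituting $P=(p+Rq)/(1-R)$ and $Q=(q-Sp)/(1+S)$, and using (\ref{ric}), we
find
\[
\Theta_{\rm eff}=-\frac{\beta\lambda_-R+\alpha\lambda_+S}{1+RS}
-2\Theta(p,q,x)N,
\]
\[
\frac P{P+Q}-\lambda_+=\frac{\lambda_-R+\lambda_+S-\lambda RS}{1+RS}.
\]
By (\ref{half}), $2\Theta(p,q,x)=w+\beta\lambda_--\alpha\lambda_+$. Hence
\begin{equation}
\Theta_{\rm eff}=J-wN-j\Bigl(\frac P{P+Q}-\lambda_+\Bigr).
\end{equation}

We insert the three terms in (\ref{Psig}). The last one drops out, because
$\partial_\tau$ annihilates $P/(P+Q)$ and $j\lambda_+$ cancels in the sum over
$j$. In the second term, $N$ vanishes at both edges and $dN$ has no part
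proportional to $d\ln r$. Therefore
$-\int\partial_\tau(wN)\,d\tau=\int N\,Dw\,d\ln r$. In the first term,
\[
\frac{\partial J}{\partial R}=\frac{(1+S)(B-AS)}{(1+RS)^2},\qquad
\frac{\partial J}{\partial S}=\frac{(1-R)(A+BR)}{(1+RS)^2}.
\]
By (\ref{RSflow}) the variations of $R$ and $S$ then cancel in $\partial_\tau J$,
and only those of $A$ and $B$ remain. We arrive at the exact formula
\begin{equation}
\Psi_l=\sum_j\left[\int N\,Dw\,d\ln r
-\int\frac{R\,DB+S\,DA+RS\,D(B-A)}{1+RS}\,d\tau\right].
\label{exact}
\end{equation}
From (\ref{Dlam}) and (\ref{est}),
\begin{equation}
A,B=\tfrac12(j-\phi)+O(1/\kappa),\qquad DA,DB=\phi h\,[1+O(1/\kappa)].
\label{AB}
\end{equation}

Formula (\ref{exact}) can be estimated term by term. In what follows, $c$ denotes
constants that depend only on $\sup\chi$ and on the Lipschitz constant of $g$.
Put $k_0=(L/a^2+\xi^2)^{1/2}$. In the layer $w/r\geq2\kappa/r\geq2k_0$. Also
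$|R|,|S|\leq2$, because $P,Q>0$ and $q<p\leq2q$. Thus (\ref{RSflow}) gives
$d|R|\leq-2k_0|R|\,dr+c\,d\tau$, and the same holds for $S$ in the inward
direction. Since $\int d\tau\leq\chi/2$ and $d\tau/dr\leq c\chi/d$, it follows
that
\[
|R|,\,|S|\leq\frac{c\chi}{1+k_0d}.
\]
Moreover $|DA|,|DB|\leq c\,\xi^2/k_0^2$ and $|Dw|/r\leq c\,\xi^2/k_0$.
Consequently
\begin{equation}
|\Psi_l|\leq\frac{c\,\xi^2\chi^2}{k_0^2\,(1+k_0d)} .
\label{bound}
\end{equation}

For $k>0$, let $l=l(k)$ be the least positive integer with $L\geq k^2a^2$. The
range of $k$ belonging to a given $l$ has $\int k\,dk=l/a^2$, so that
\begin{equation}
aF=\frac1{4\pi^2}\int_0^\infty d\xi\int_0^\infty k\,dk\,\frac\nu l\,\Psi_l .
\label{aF}
\end{equation}
Here $\nu/l\leq3/2$, and (\ref{bound}) remains true with $k_0$ replaced by the
smaller number $(k^2+\xi^2)^{1/2}$. Integrating over $k$, we obtain
\begin{equation}
\sum_{l=1}^\infty\frac{\nu}{4\pi^2a^3}\int_0^\infty|\Psi_l|\,d\xi
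\leq\frac ca\int_0^\infty\xi^2\chi^2
\ln\Bigl(1+\frac1{\xi d}\Bigr)d\xi<\infty .
\label{finite}
\end{equation}
This proves (II).

\section{Dominant term of the dispersive force}

Let $a\to\infty$ with $d$ fixed, and write now $k_0=(k^2+\xi^2)^{1/2}$. The bound
(\ref{bound}) gives an integrable majorant for (\ref{aF}) that is independent of
$a$. We may therefore take the limit at fixed $k$ and $\xi$.

Put $z=r-a$ and $K=(k^2+\varepsilon\xi^2)^{1/2}$, with the local value of
$\varepsilon$. Uniformly in the layer, $\kappa\to\infty$, $w/r\to2K$ and
$\phi\to k^2/K^2$. By (\ref{RSflow}) and (\ref{AB}), the functions $jR$ and $jS$
converge uniformly to the solutions $R_j$ and $S_j$ of
\begin{equation}
\begin{aligned}
dR_j&=-2KR_j\,dz+\tfrac12(1-j\phi)(1-R_j^2)\,d\tau, & R_j(-d)&=0,\\
-dS_j&=-2KS_j\,dz+\tfrac12(1-j\phi)(1-S_j^2)\,d\tau, & S_j(0)&=0 .
\end{aligned}
\label{plane}
\end{equation}
Thus
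\begin{equation}
\lim_{a\to\infty}aF=\Gamma
=\frac1{4\pi^2}\int_0^\infty d\xi\int_0^\infty k\,dk\,\Psi ,
\label{Gamma}
\end{equation}
where, from (\ref{exact}),
\begin{multline}
\Psi=\int 2Kh\sum_j\frac{R_jS_j}{1+R_jS_j}\,dz\\
+\int\phi h\left[\frac{R_-+S_-}{1+R_-S_-}-\frac{R_++S_+}{1+R_+S_+}\right]d\tau .
\label{flat}
\end{multline}

The solutions of (\ref{plane}) stay in $[0,1)$. Since $d\tau\geq0$, the source
term is larger for $j=-1$ than for $j=+1$. Hence $R_-\geq R_+$ and $S_-\geq S_+$.
The function $(R+S)/(1+RS)$ increases in each variable on $[0,1)$, so the second
integral in (\ref{flat}) is nonnegative. The first integral is strictly positive
when $\chi>0$, since then $R_jS_j>0$ wherever $0<g<1$. Together with
(\ref{finite}), this proves (III):
\begin{equation}
0<\Gamma<\infty .
\end{equation}

Consider next a sharp surface, with the sum truncated at $L\leq k_c^2a^2$. The
bound (\ref{bound}) with $d=0$ again justifies the limit, and the integrand can
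be read off from (\ref{Psi2}) and (\ref{est}). With $\varepsilon$ now the bulk
value and $\rho=k_0/(k^2+\varepsilon\xi^2)^{1/2}$, we have $e^{-m}\to n\rho$,
$\lambda\to0$ and $\Delta\to(1-\varepsilon\rho^2)\xi^2/k_0^2$. Therefore
\begin{equation}
\Psi^{\rm sharp}=\frac{\xi^2}{k_0^2}\,
\frac{(\varepsilon\rho^2-1)^2}{(1+\rho)(1+\varepsilon\rho)} .
\label{sharp}
\end{equation}
Since $k\,dk/k_0^2=d\rho/[\rho(1-\rho^2)]$, the integral over $k$ can be done by
partial fractions. If $\rho_c$ is the value of $\rho$ at $k=k_c$, the result is
\begin{equation}
\lim_{a\to\infty}aF=\Gamma^{\rm sharp}(k_c)
=\frac1{4\pi^2}\int_0^\infty\xi^2\,[G(\rho_c)-G(1/n)]\,d\xi ,
\label{Gsharp}
\end{equation}
\begin{multline}
G(\rho)=\ln\rho-\frac{(\varepsilon-1)^2}{4(\varepsilon+1)}\ln(1-\rho)
-\frac{\varepsilon}{\varepsilon+1}\ln(1+\varepsilon\rho)\\
-\frac34(\varepsilon+1)\ln(1+\rho)-\frac{\varepsilon-1}{2(1+\rho)} .
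\end{multline}
Frequencies with $\varepsilon=1$ contribute zero.

For the step dispersion law with $k_c=\omega_0$, Eq.~(\ref{Gsharp}) gives, for
all $n$, the exact value of the term estimated in \cite{bm}. In the dilute limit
(\ref{sharp}) becomes $(n-1)^2\xi^2k^4/k_0^6$, and
\begin{equation}
\Gamma^{\rm sharp}(\omega_0)\simeq\frac{(n-1)^2\omega_0^3}{96\pi^2}
\Bigl(\frac\pi4+4\ln2-\frac52\Bigr).
\end{equation}
The expression in parentheses, about $1.06$, is the constant $C$ of the leading
term in Eq.~(46) of \cite{bm}, where it was placed between $\pi/4$ and $\pi/2$.

Finally we determine which cutoff a thin layer actually produces. If the terms
containing $dz$ are omitted from (\ref{plane}) and (\ref{flat}), we recover
$\Psi^{\rm sharp}$. These terms change $R_j$ and $S_j$ by at most $c\chi k_0d$,
and the first integral in (\ref{flat}) is at most $c\,\xi^2\chi^2d/k_0$. Hence
$|\Psi-\Psi^{\rm sharp}|\leq c\,\xi^2\chi^2d/k_0$. We use this for $k\leq1/d$,
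and (\ref{bound}) for $k>1/d$. It follows that $\Gamma$ differs from
$\Gamma^{\rm sharp}(1/d)$ by at most $c\int\xi^2\chi^2d\xi$. Further, since
$\varepsilon\rho^2-1=\chi k^2/(k^2+\varepsilon\xi^2)$,
\[
\Psi^{\rm sharp}=\frac{\xi^2\chi^2}{2(\varepsilon+1)k_0^2}
\left[1+O(\xi^2/k_0^2)\right].
\]
Integration over $k$ now gives, uniformly in $d$,
\begin{equation}
\Gamma=\frac1{16\pi^2}\int_0^\infty\xi^2\,
\frac{(\varepsilon-1)^2}{\varepsilon+1}
\ln\Bigl(1+\frac1{\xi^2d^2}\Bigr)d\xi
+O\Bigl(\int_0^\infty\xi^2\chi^2d\xi\Bigr).
\label{log}
\end{equation}
The shape of the profile enters only through the bounded remainder. For the step
law this reads
\begin{equation}
\Gamma=\frac{(n^2-1)^2}{2(n^2+1)}\,\frac{\omega_0^3}{12\pi^2}
\left[\ln\frac1{\omega_0d}+O(1)\right],\qquad \omega_0d\to0 .
\label{step}
\end{equation}

\section{Conclusion and remarks}

The repulsion found in \cite{bm} does not depend on the medium being dilute. By
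(\ref{main}), it holds in each partial wave and at each frequency for all
$\varepsilon,\mu\geq1$ with $n>1$. Dispersion alone does not make the sum over
partial waves finite, but dispersion together with a surface layer does. The
resulting force on a large ball is asymptotic to $\Gamma/a$, with $\Gamma>0$.
Equation (\ref{log}) shows that the sum is effectively cut off at $l\sim a/d$.
For a thin layer this lies far above the value $\omega_0a$ adopted in \cite{bm}.

The coefficient of the logarithm can be checked against a microscopic
calculation. For a dilute ball with minimum interatomic distance $\delta$, the
surface term in Eq.~(5) of \cite{marachevsky} contains the energy
$E=-(a^2/8\pi)\ln(1/\delta)\int\xi^2\chi^2d\xi$. The corresponding force
$-(1/4\pi a^2)\,\partial E/\partial a$ agrees with the dilute limit of the
logarithm in (\ref{log}), with $\delta$ in the role of $d$.

Our results concern the Abraham-Minkowski force after subtraction of the contact
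terms, which is only a part of the total force. They are compatible with the
attractive total force found in \cite{marachevsky}, which includes the
short-range cohesion and the change of density on compression. Also, positivity
of every $F_l$ does not fix the sign of a zeta-regularized sum. We therefore make
no claim about the finite part of the nondispersive force beyond second order,
where the logarithmic divergence of \cite{bkv} intervenes. Lastly, for a diffuse
surface we have proved finiteness for every radius, but repulsion only for
sufficiently large radii. Whether (\ref{main}) extends to all monotonic profiles
is left open.

\appendix
\section{Bounds for the Riccati-Bessel functions}

We prove (\ref{ineq}) and (\ref{est}). Bounding Bessel quotients by comparison in
a Riccati equation is a known method; see \cite{segura}. Here it is applied to
their logarithmic derivatives $\alpha$ and $\beta$.

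In the notation (\ref{kap}), $D\kappa=h\kappa$ and $Dh=-D\phi=2\phi h$. Since
$L\geq2$, we have $\kappa-1-2h\geq(\kappa+1)(\kappa-2)^2/\kappa^2$, and so
\begin{equation}
\kappa\geq1+2h .
\label{k12}
\end{equation}
Put $u=xp$ and $v=xq$. Then (\ref{ric}) reads $\alpha=u-\kappa^2/u$ and
$\beta=\kappa^2/v-v$. Hence $2u=U+\alpha$ and $2v=V-\beta$, where
\[
U=u+\frac{\kappa^2}u=\sqrt{4\kappa^2+\alpha^2},\qquad
V=v+\frac{\kappa^2}v=\sqrt{4\kappa^2+\beta^2}.
\]
Differentiating $\alpha$ and $\beta$ with the help of $Du=(1-\alpha)u$ and
$Dv=(1-\beta)v$, we find
\begin{equation}
D\alpha=(\phi-\alpha)U+h\alpha,\qquad D\beta=(\beta-\phi)V+h\beta .
\label{Dab}
\end{equation}
For $X=\alpha-\phi$ and $Y=\phi-\beta$ this means
\begin{equation}
DX+(U-h)X=3\phi h,\qquad -DY+(V+h)Y=3\phi h ,
\label{XY}
\end{equation}
or equivalently
\begin{equation}
-D\alpha=(U-h)X-\phi h,\qquad -D\beta=(V+h)Y-\phi h .
\label{Dab2}
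\end{equation}
As $x\to0$ we have $u\to l+1$ and $v\to l$, so $X\to0$. As $x\to\infty$ the
rational function $q$ tends to $1$, so $\beta\to0$ and $Y\to0$.

We use an elementary comparison principle. Let $b(x)>0$. If $Df+bf\geq0$ and
$f\to0$ as $x\to0$, then $f\geq0$. Indeed, a negative value of $f$ would become
still more negative as $x$ decreases. Likewise, if $-Df+bf\geq0$ and $f\to0$ as
$x\to\infty$, then $f\geq0$. Applied to (\ref{XY}), and to the second equation of
(\ref{Dab}), this gives $X,Y,\beta\geq0$.

Next we compare $X$ and $Y$ with $3\phi h/Z$, where $Z(x)$ is bounded below by a
positive constant. This function vanishes at both ends, and its logarithmic
derivative is $2-4h-D\ln Z$. The comparison principle therefore gives
\begin{equation}
\begin{aligned}
X&\geq3\phi h/Z &&\mbox{if}\quad Z\geq U+2-5h-D\ln Z \quad\mbox{for all } x,\\
Y&\geq3\phi h/Z &&\mbox{if}\quad Z\geq V-2+5h+D\ln Z \quad\mbox{for all } x,
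\end{aligned}
\end{equation}
and the same statements with all inequalities reversed. We make five choices of
$Z$.

(i) $Z=3$ gives an upper bound on $X$, since $U+2-5h\geq4-h\geq3$ by (\ref{k12}).
In particular $\alpha\leq1-h^2\leq1$, and so $U\leq2\kappa+1$.

(ii) $Z=2\kappa+3$ gives a lower bound on $X$, since $U\leq2\kappa+1$ and
$D\ln Z\geq0$.

(iii) $Z=2\kappa^2/(\kappa+15)$ gives an upper bound on $X$. Here
$D\ln Z\leq2h$, and by (\ref{k12}),
$2\kappa-Z=30\kappa/(\kappa+15)\geq\frac53(1+2h)\geq7h-2$.

(iv) $Z=2\kappa-2$ gives an upper bound on $Y$, since $V\geq2\kappa$ and
$D\ln Z\geq0$.

(v) $Z=V+4h$ gives a lower bound on $Y$. Indeed $\beta\geq0$, and
$D\beta\leq h\beta$ by (\ref{Dab}), so that $DV\leq hV$. Hence
$D\ln Z\leq\max(h,2\phi)\leq2-h$.

Altogether,
\begin{equation}
\frac{3\phi h}{2\kappa+3}\leq X\leq
\phi h\,\min\Bigl\{1,\ \frac{3(\kappa+15)}{2\kappa^2}\Bigr\},
\label{Xb}
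\end{equation}
\begin{equation}
\frac{3\phi h}{V+4h}\leq Y\leq\frac{3\phi h}{2\kappa-2}.
\label{Yb}
\end{equation}

We can now verify (\ref{ineq}). The chain $0\leq\beta<\alpha\leq1$ has been
established. From (\ref{Dab2}), (\ref{Xb}) and (\ref{k12}),
\[
-D\alpha\geq\phi h\,\frac{4\kappa-3h-3}{2\kappa+3}>0 .
\]
Using $X\leq\phi h$, the lower bound in (\ref{Yb}), and $V\geq2+4h$, we get
\begin{align*}
-D\beta-\tfrac45(\alpha-\beta)
&=\bigl(V+h-\tfrac45\bigr)Y-\phi h-\tfrac45X\\
&\geq\phi h\,\frac{6V-21h-12}{5(V+4h)}\geq0 .
\end{align*}
Also $Dw=(1-\alpha)u+(1-\beta)v\geq0$, so $w\geq2l+1\geq3$. Since
$u^2-v^2=\alpha u+\beta v$, we conclude that
\[
0<\lambda=\frac{\alpha u+\beta v}{w^2}\leq\frac\alpha w\leq\frac\alpha3 .
\]

It remains to verify (\ref{est}). By (\ref{Xb}) and (\ref{Yb}), both $X$ and $Y$
equal $(3\phi h/2\kappa)[1+O(1/\kappa)]$. With (\ref{Dab2}), this gives the
estimates for $\alpha$, $\beta$, $D\alpha$ and $D\beta$. The formulas
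$2u=U+\alpha$ and $2v=V-\beta$ give $u,v=\kappa+O(1)$ and $w\geq2\kappa$, whence
$\lambda\leq1/(2\kappa)$. Finally,
$Dw=(h-X)u+(h+Y)v=2\kappa h\,[1+O(1/\kappa)]$.

\begin{thebibliography}{99}
\bibitem{milton80} K. A. Milton, Ann. Phys. (N.Y.) {\bf 127}, 49 (1980).
\bibitem{brevik94} I. Brevik, H. Skurdal and R. Sollie, J. Phys. A {\bf 27},
6853 (1994).
\bibitem{bm} I. Brevik and V. Marachevsky, Phys. Rev. D {\bf 60}, 085006 (1999),
hep-th/9901086. Equation numbers refer to the preprint.
\bibitem{milton98} K. A. Milton and Y. J. Ng, Phys. Rev. E {\bf 57}, 5504 (1998).
\bibitem{bmm} I. Brevik, V. N. Marachevsky and K. A. Milton, Phys. Rev. Lett.
{\bf 82}, 3948 (1999).
\bibitem{barton} G. Barton, J. Phys. A {\bf 32}, 525 (1999); {\bf 34}, 4083
(2001).
\bibitem{lambiase} G. Lambiase, G. Scarpetta and V. V. Nesterenko,
hep-th/9912176.
\bibitem{marachevsky} V. N. Marachevsky, hep-th/0101062.
\bibitem{bkv} M. Bordag, K. Kirsten and D. Vassilevich, Phys. Rev. D {\bf 59},
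085011 (1999).
\bibitem{schwinger} J. Schwinger, L. L. DeRaad, Jr. and K. A. Milton, Ann. Phys.
(N.Y.) {\bf 115}, 1 (1978).
\bibitem{candelas} P. Candelas, Ann. Phys. (N.Y.) {\bf 143}, 241 (1982).
\bibitem{molina} C. Molina-Par\'{\i}s and M. Visser, hep-th/9707073.
\bibitem{falomir} H. Falomir and K. R\'ebora, hep-th/0107023.
\bibitem{avni} Y. Avni and U. Leonhardt, Ann. Phys. (N.Y.) {\bf 395}, 326 (2018).
\bibitem{mpbk} K. A. Milton, P. Parashar, I. Brevik and G. Kennedy,
arXiv:1909.05721. For the reply, see arXiv:1910.02604.
\bibitem{romaniega} C. Romaniega, Eur. Phys. J. Plus {\bf 136}, 327 (2021).
\bibitem{philbin} T. G. Philbin, C. Xiong and U. Leonhardt, arXiv:0909.2998.
\bibitem{zelnikov} A. Zelnikov and R. Krechetnikov, arXiv:2103.16713.
\bibitem{milton97} K. A. Milton and Y. J. Ng, Phys. Rev. E {\bf 55}, 4207 (1997).
\bibitem{segura} J. Segura, J. Math. Anal. Appl. {\bf 374}, 516 (2011);
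D. Ruiz-Antol\'{\i}n and J. Segura, arXiv:1606.02008.
\end{thebibliography}

\end{document}
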